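\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We extend destackification in characteristic $p$ from tame stacks to all stacks with finite inertia whose stabilisers have no points of order $p$. The identity components of the stabilisers are arbitrary. The tool is an inseparable counterpart of the root stack, for which we prove Abhyankar's lemma in every dimension. We also show that the lemma fails as soon as there is a point of order $p$. The destackification theorem is unconditional in dimension at most three, and in higher dimension it assumes log resolution of varieties. Under the same assumption, every finite purely inseparable extension of function fields is realised by a finite flat morphism of smooth proper stacks.
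\end{abstract}

\title{Destackification without linear reductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main theorems}

Let $k$ be a perfect field of characteristic $p>0$, and let $X$ be a smooth algebraic stack over $k$ with finite inertia. Its coarse space $X_\cs$ is usually singular. To \emph{destackify} $X$ is to find a proper birational morphism $f\colon X'\to X$, or \emph{stacky modification}, such that $X'$ and $X'_\cs$ are both smooth and the coarse map $\pi$ in the roof
$$
\xymatrix{
& X' \ar[dl]_{\pi} \ar[dr]^f & \\
X'_\cs & & X
}
$$
has a standard form. Bergh \cite{Ber} solved this problem for diagonalisable stabilisers, and Bergh and Rydh \cite{BR} solved it for all tame stacks, that is, for linearly reductive stabilisers. In their theorems $\pi$ is a gerbe followed by a root stack.

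A finite group scheme can fail to be linearly reductive in two ways. Its identity component may not be of multiplicative type, or it may have geometric points of order $p$. This paper deals with the first. We call a stack with finite inertia \emph{topologically tame} if, at every geometric point, the group of points of the stabiliser has order prime to $p$. Every tame stack is topologically tame. So is every quotient by an infinitesimal group scheme, such as $\alpha_p$ or a Frobenius kernel of $\GL_n$. Earlier work on such quotients concerns special situations: Posva \cite{Pos} treats $1$-foliations on surfaces and threefolds, and Posva, R\"osler and Yasuda \cite{PRY} resolve linear $\alpha_p$-quotients by reduction to Bergh's theorem.

Root stacks cannot serve as the standard form here, even for curves (see Example~\ref{ex-tame}). We therefore introduce a second construction. To an effective Cartier divisor $D$ on a smooth Deligne--Mumford stack $Y$ and a power $q$ of $p$, we attach the \emph{Frobenius root stack} $Y_{q,D}\to Y$ (see Definition~\ref{def-frob}). It is a smooth stack with the same coarse space as $Y$, and it agrees with $Y$ away from $D$. If $Y$ is a scheme with \'etale coordinates $y_1,\dots,y_n$ and $D=V(t)$, then
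\begin{equation}\label{eq-local}
Y_{q,D}=\bigl[\Spec \OO_Y[x_1,\dots,x_n]/(x_i^q-y_i)\,\big/\,\alpha_q^n\bigr],
\qquad \eta\cdot x=x+t\eta .
\end{equation}

Now let $Y$ be a smooth algebraic space and $D$ a simple normal crossings divisor. For $d$ prime to $p$, let $Y_d$ be the stack of $d$-th roots of all components of $D$. We write
$$
Y\langle d,q,m\rangle=(Y_d)_{q,\,mD},
$$
where $D$ is pulled back to $Y_d$. Our first theorem says that these stacks absorb all topologically tame ramification along $D$.

\begin{theorem}[Abhyankar's lemma]\label{thm-abh}
Let $X$ be a topologically tame stack, $Y$ a smooth algebraic space and $D\subset Y$ a simple normal crossings divisor. Let $s\colon Y\setminus D\to X$ be a morphism whose composition with $X\to X_\cs$ extends to $Y$. Then $s$ extends to a morphism
$$
Y\langle d,q,m\rangle\to X
$$
for some $d$ prime to $p$, some power $q$ of $p$ and all large $m$. If the stabilisers of $X$ are connected, then we may take $d=1$, and $D$ may be any effective Cartier divisor.
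\end{theorem}

When $X$ is the classifying stack of a finite group of order prime to $p$, this is the classical lemma of Abhyankar. For tame $X$ and one-dimensional $Y$, ordinary root stacks suffice, by the valuative criterion of Bresciani and Vistoli \cite{BV}.

A destackification of $X$ contains a resolution of $X_\cs$. In the non-tame case we take resolution as an input, in the following form.
\begin{itemize}
\item[$(\mathrm R_n)$] For every integral separated algebraic space $Z$ of finite type and dimension $n$ over $k$, and every dense open $Z_0\subset Z$, there are a proper birational morphism $Y\to Z$ with $Y$ smooth and a simple normal crossings divisor $D\subset Y$ such that $Y\setminus D$ maps isomorphically onto an open subspace of $Z_0$.
\end{itemize}
For $n\le3$ this holds by Chow's lemma and the resolution and principalisation theorems of Cossart and Piltant \cite{CP1,CP2}. The report \cite{JS} sketches a proof of resolution for $p$ large relative to $n$, and records that a formal proof for all $p$ has been announced. We use neither.

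\begin{theorem}[Destackification]\label{thm-destack}
Let $X$ be an integral, separated, topologically tame stack of dimension $n$. Assume $(\mathrm R_n)$. Then there is a stacky modification $X'\to X$ such that $X'$ and $Y=X'_\cs$ are smooth. The coarse map factors as
$$
X'\to Y\langle d,q,m\rangle\to Y_d\to Y,
$$
where the maps are a gerbe, a Frobenius root stack and a root stack along a simple normal crossings divisor.

Without assuming $(\mathrm R_n)$, suppose that the stabilisers of $X$ are connected and generically trivial. Then $X$ has a smooth stacky modification with smooth coarse space if and only if $X_\cs$ has a resolution of singularities.
\end{theorem}

This falls short of destackifying all stacks with finite inertia: the case of points of order $p$ remains open. Also, unlike the modifications in \cite{Ber,BR}, ours is not presented as a functorial sequence of blow-ups. On the other hand, $X$ need not be smooth, and nothing is assumed about the identity components of the stabilisers.

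\subsection*{Applications}
The first application shows that the hypothesis of Theorem~\ref{thm-abh} is exactly the right one.

\begin{corollary}[Extension of torsors]\label{cor-torsor}
Assume that $k$ is algebraically closed, and let $G$ be a finite group scheme over $k$. The following are equivalent.
\begin{enumerate}
\item The order of $G(k)$ is prime to $p$.
\item For every smooth variety $Y$ with a simple normal crossings divisor $D$, every $G$-torsor on $Y\setminus D$ extends to a smooth stack with finite inertia which has coarse space $Y$ and agrees with $Y$ away from $D$.
\end{enumerate}
\end{corollary}

The second concerns Abhyankar's problem of simultaneous resolution, which asks for a finite morphism between smooth models of a given field extension. For varieties dominating a prescribed model, this is impossible already for inseparable extensions of degree $p$ in dimension two; take \cite[Example~4.1]{Ber} in characteristic~$5$. A variant of the Frobenius root stack removes the obstruction for all purely inseparable extensions.

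\begin{theorem}[Simultaneous resolution]\label{thm-sim}
Let $Z$ be a proper variety of dimension $n$ with function field $K$, and let $L/K$ be a finite purely inseparable extension. Assume $(\mathrm R_n)$. Then there is a finite flat representable morphism $\cX\to\cY$ of smooth proper stacks with connected stabilisers which is generically $\Spec L\to\Spec K$, and such that $\cY_\cs$ is a resolution of $Z$.
\end{theorem}

The case $L^p\subset K$ is that of a $1$-foliation of arbitrary rank. Finally, for arbitrary stabilisers, it is enough to solve the destackification problem for constant groups.

\begin{corollary}[Reduction to constant groups]\label{cor-reduce}
Let $X$ be an integral separated stack with finite inertia. There is a normal algebraic space $Z$ with a faithful action of a finite constant group $G$ having the following property. For every stacky modification $\cY\to[Z/G]$ by a smooth Deligne--Mumford stack, there is a stacky modification $X'\to X$ with $X'$ smooth and $X'_\cs=\cY_\cs$.
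\end{corollary}

\subsection*{Outline of the paper}
Section~\ref{sec-prel} fixes terminology. In Section~\ref{sec-frob} we construct Frobenius root stacks. We show that a map which extends across $D$ after pull-back by Frobenius also extends over a Frobenius root stack. In Section~\ref{sec-local} we describe topologically tame stacks locally and determine their points with values in perfect schemes. Section~\ref{sec-main} combines these results to prove the two main theorems. Section~\ref{sec-sim} treats simultaneous resolution, and Section~\ref{sec-wild} treats points of order $p$. Appendix~\ref{app-generic} explains how to remove generic stabilisers.

The construction dilates the diagonal of a groupoid along a divisor. This device comes from the ramification theory of Abbes and Saito, where it is applied to $Y\times Y$ (see \cite{Sai}). For group schemes it is the N\'eron blow-up \cite{WW}. We apply it to the groupoid of the Frobenius morphism. The other essential input is the descent theorem of Bhatt and Scholze for perfect schemes \cite{BS}.

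\section{Extensions and Frobenius covers}\label{sec-prel}

\subsection{Preliminaries and basic terminology}
Apart from local rings, perfections and objects over them, all stacks are algebraic and of finite type over $k$, with quasi-compact and separated diagonal. A stacky modification is a proper morphism which is an isomorphism over a dense open substack with dense preimage.

A stack $X$ with finite inertia has a coarse space $\pi\colon X\to X_\cs$ of finite type over $k$. The map $\pi$ is a proper homeomorphism with finite diagonal, and its formation commutes with flat base change \cite{KM,Con}. If $X=[V/R]$ for a finite locally free groupoid on an affine scheme, then $X_\cs$ is the spectrum of the ring of invariants.

We will often use that a stack is smooth if it has a finite locally free cover by a smooth stack \cite[17.7.7]{EGA}.

\subsection{Extensions}
Let $X$ have finite inertia. Let $S$ be a normal noetherian stack with a dense open substack $U$. Suppose given $h\colon S\to X_\cs$ and a lift $s\colon U\to X$ of $h|_U$. An \emph{extension} of $s$ is a lift $g\colon S\to X$ of $h$ together with an isomorphism $g|_U\simeq s$.

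\begin{lemma}\label{lem-unique}
An extension is unique up to unique isomorphism. In particular, its existence may be checked \'etale locally on $S$.
\end{lemma}

\begin{proof}
For two lifts $g,g'$ of $h$, the morphism $\Isom_S(g,g')\to S$ is a base change of the diagonal of $\pi$, so it is finite. As $S$ is normal, a section over $U$ extends uniquely to $S$. By this uniqueness, local extensions carry a descent datum.
\end{proof}

\subsection{Frobenius covers}
Throughout, $q$ is a power of $p$. For a smooth $k$-algebra $A$, let $A^{1/q}$ be the ring of $q$-th roots of elements of $A$. Its formation commutes with \'etale base change. Since $k$ is perfect, \'etale coordinates $y_1,\dots,y_n$ give
$$
A^{1/q}=A[x_1,\dots,x_n]/(x_i^q-y_i).
$$
Thus a smooth Deligne--Mumford stack $Y$ has a finite locally free \emph{Frobenius cover} $Y^{1/q}\to Y$. It is a universal homeomorphism, and $Y^{1/q}$ is smooth over $k$.

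We write $S_\perf$ for the perfection of a scheme $S$. We need two facts from \cite[Lemma~3.8 and Theorem~4.1]{BS}.
\begin{enumerate}
\item[(P1)] A universal homeomorphism of perfect schemes is an isomorphism. Hence a universal homeomorphism from any scheme to a perfect scheme has exactly one section.
\item[(P2)] On quasi-compact, quasi-separated perfect schemes, functions and vector bundles satisfy effective descent along $v$-covers, and in particular along integral surjections.
\end{enumerate}

\section{Frobenius root stacks}\label{sec-frob}

In this section $Y$ is a smooth Deligne--Mumford stack with finite inertia, $D\subset Y$ is an effective Cartier divisor, and $U=Y\setminus D$.

\subsection{The dilated groupoid}
By flat descent, $Y$ is the quotient of $Y^{1/q}$ by the groupoid $R=Y^{1/q}\times_YY^{1/q}$. We modify $R$ over $D$.

Let $\Spec A\to Y$ be an \'etale chart on which $D=V(t)$. Put $B=A^{1/q}$ and $P=B\otimes_AB$, and let $J\subset P$ be the ideal of the diagonal. Unless otherwise stated, $P$ is a $B$-algebra through the first factor, so that $P=B\oplus J$. Define
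$$
P_D=P[J/t]\subset P[1/t].
$$
This ring does not depend on the choice of $t$, and its formation commutes with \'etale base change. It therefore defines a morphism $R_D\to R$, which is an isomorphism over $U$.

\begin{lemma}\label{lem-groupoid}
The groupoid structure over $U$ extends uniquely to $R_D\rightrightarrows Y^{1/q}$, and both projections are finite locally free.
\end{lemma}

\begin{proof}
We may assume that $A$ has \'etale coordinates $y_i=x_i^q$. Put $\xi_i=1\otimes x_i-x_i\otimes1$ and $\eta_i=\xi_i/t$. Then $P=B[\xi]/(\xi_i^q)$ and $J=(\xi_1,\dots,\xi_n)$. Since $t$ is a non-zero-divisor,
$$
P_D=B[\eta_1,\dots,\eta_n]/(\eta_1^q,\dots,\eta_n^q).
$$
This is free over $B$. Exchanging the two factors of $P$ fixes $t$ and preserves $J$. Hence it preserves $P_D$, which is therefore free over the second copy of $B$ as well.

The counit, the inverse and the comultiplication of $P[1/t]$ send $\eta_i$ to $0$, to $-\eta_i$ and to $\eta_i\otimes1+1\otimes\eta_i$ respectively. So they restrict to $P_D$. The groupoid axioms hold after inverting $t$, and all tensor powers of $P_D$ over $B$ are $t$-torsion free. Hence the axioms hold.
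\end{proof}

\begin{definition}\label{def-frob}
The \emph{Frobenius root stack} of order $q$ along $D$ is the quotient
$$
Y_{q,D}=[Y^{1/q}/R_D],
$$
formed as an fppf stack over $Y$.
\end{definition}

It is algebraic by Artin's theorem on flat groupoids. The coordinates in the proof above give the local description \eqref{eq-local}. In particular, if $Y$ is an algebraic space of dimension $n$, then the stabiliser at every geometric point over $D$ is $\alpha_q^n$.

\begin{prop}\label{prop-basic}
The stack $Y_{q,D}$ is smooth and has finite inertia, and its coarse space is $Y_\cs$. The map $Y_{q,D}\to Y$ is a stacky modification which is an isomorphism over $U$.
\end{prop}

\begin{proof}
The cover $Y^{1/q}\to Y_{q,D}$ is finite locally free. This gives smoothness, and shows that $U$ is dense. The diagonal of $Y_{q,D}\to Y$ pulls back to the finite morphism $R_D\to R$, so it is finite. It follows that $Y_{q,D}\to Y_\cs$ has finite diagonal, and so $Y_{q,D}$ has finite inertia. As $Y^{1/q}\to Y$ is finite, $Y_{q,D}\to Y$ is proper.

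On a chart, $P\to P_D$ is injective. Hence $R_D$ and $R$ have the same ring of invariants, namely $A$. Thus $Y_{q,D}\to Y$ is a coarse space map \'etale locally on $Y$, and the two stacks have the same coarse space.
\end{proof}

Note that $Y_{q,D}$ is smooth however singular or non-reduced $D$ may be.

\begin{example}\label{ex-tame}
Let $Y=\Spec k[t]$ and $D=V(t)$, and consider the $\alpha_p$-torsor $z^p=1/t$ on $U$. Let $\cY$ be a tame stack with coarse space $Y$ which agrees with $Y$ over $U$, for instance a root stack of any order. Then $H^0(\cY,\OO)=k[t]$ and $H^1(\cY,\OO)=0$. The sequence $0\to\alpha_p\to\mathbb G_a\to\mathbb G_a\to0$ gives $H^1(\cY,\alpha_p)=k[t]/k[t]^p$. The class of $1/t$ is not in the image of this group, so the torsor does not extend to $\cY$. By Theorem~\ref{thm-abh}, it does extend to some Frobenius root stack. That smooth stacky curve is therefore not dominated by any root stack of $Y$ along $D$.
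\end{example}

\subsection{Descent}
The next proposition exchanges a purely inseparable cover for a birational one. It holds for arbitrary finite stabilisers.

\begin{prop}\label{prop-descent}
Let $X$ have finite inertia. Let $h\colon Y\to X_\cs$ be a morphism and $s\colon U\to X$ a lift of $h|_U$. Suppose that the pull-back of $s$ to $U^{1/q}$ has an extension $g\colon Y^{1/q}\to X$. Then $s$ has an extension to $Y_{q,mD}$ for all large $m$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-unique} and quasi-compactness, we may assume that $Y=\Spec A$ and $D=V(t)$. Let $p_1,p_2\colon R\to Y^{1/q}$ be the projections. The morphisms $gp_1$ and $gp_2$ lift the same map to $X_\cs$. Hence
$$
\Isom_R(gp_1,gp_2)=\Spec C
$$
for a finite $P$-algebra $C$. Choose generators $c_1,\dots,c_r$ of this algebra.

Over $U$, the morphism $g$ descends to $s$. The descent datum is a $P$-algebra homomorphism $\sigma\colon C\to P[1/t]$. Its restriction to the diagonal is the identity of $g$, which is defined on all of $Y^{1/q}$. This means that the image of $\sigma(c_j)$ in $(P/J)[1/t]=B[1/t]$ lies in $B$. Consequently
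$$
\sigma(c_j)\in B+t^{-m}J\subset P_{mD}
$$
for all $j$ and all large $m$.

For such $m$, the descent datum extends to an isomorphism between the two pull-backs of $g$ to $R_{mD}$. The cocycle condition is an equality between two sections of a separated scheme over $R_{mD}\times_{Y^{1/q}}R_{mD}$. It holds after inverting $t$, and $t$ is a non-zero-divisor there, so it holds everywhere. Thus $g$ descends to $Y_{q,mD}$, and the resulting morphism restricts to $s$ on $U$.
\end{proof}

\section{Local structure of topologically tame stacks}\label{sec-local}

Without linear reductivity we have no local presentation as a quotient by the stabiliser. We work with finite flat groupoids instead. The first step separates the group of components from the infinitesimal part.

\begin{lemma}\label{lem-local}
Let $X$ be topologically tame and $x\colon\Spec\bar k\to X$ a point. Let $\Gamma$ be the group of $\bar k$-points of its stabiliser. Let $O$ be the strict henselisation of $X_\cs$ at $x$, and put $X_O=X\times_{X_\cs}\Spec O$. Then there is a $\Gamma$-torsor $X^\circ\to X_O$ such that
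\begin{enumerate}
\item $X^\circ=[V/R^\circ]$ for a finite locally free groupoid on a finite $O$-scheme $V$;
\item all geometric stabilisers of $X^\circ$ are connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The stack $X$ has a quasi-finite flat cover by an affine scheme \cite[Lemma~2.1]{Con}. Its base change to $O$ is quasi-finite and separated over $O$. Since $O$ is henselian, this base change has a non-empty open and closed local subscheme $V$ which is finite over $O$. The map $V\to X_O$ is finite and flat. It is surjective because $X_O$ is connected. Hence $X_O=[V/R]$, where $R=V\times_{X_O}V$.

The scheme $R$ is finite over $O$, and $O$ has residue field $\bar k$. So $R$ is a disjoint union of local schemes indexed by its closed points, that is, by $\Gamma$. The resulting map $R\to\Gamma$ respects composition. Indeed, this may be checked at the closed points of $R\times_VR$, where it is the definition of the group law. Let $R^\circ$ be the kernel. Every component of $R$ is finite, flat and surjective over $V$. Hence $X^\circ=[V/R^\circ]$ is the $\Gamma$-torsor classified by $[V/R]\to\mathrm B\Gamma$. This proves (1).

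Let $I\subset R^\circ$ be the inertia group scheme over $V$. It is closed in $R^\circ$, so it is a local scheme. For $e$ prime to $p$, let $I[e]\subset I$ be the closed subscheme defined by $g^e=1$. The $e$-th power map acts on the conormal module of the unit section as multiplication by $e$, which is invertible. So the ideal $\mathfrak b$ of the unit section in $I[e]$ satisfies $\mathfrak b=\mathfrak b^2$. By Nakayama's lemma, $\mathfrak b=0$. Thus no geometric stabiliser of $X^\circ$ has a non-trivial point of order prime to $p$. These stabilisers are subgroups of those of $X$, so they have no points of order $p$ either. This proves (2).
\end{proof}

The second step shows that perfect schemes do not detect connected stabilisers.

\begin{lemma}\label{lem-perfect}
Let $X^\circ=[V/R^\circ]$ be as in Lemma~\ref{lem-local}, and let $Z$ be its coarse space. For every perfect affine scheme $S$, the functor $X^\circ(S)\to Z(S)$ is an equivalence.
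\end{lemma}

\begin{proof}
The finite morphism $R^\circ\to V\times_ZV$ is surjective on geometric points because $Z$ is the coarse space. It is injective on geometric points because the stabilisers are connected. So it is a universal homeomorphism. Therefore, if $a,b\in X^\circ(S)$ have the same image in $Z(S)$, then $\Isom_S(a,b)\to S$ is a universal homeomorphism. By (P1), it has exactly one section. This proves full faithfulness.

Next we show that there is an affine morphism $X^\circ\to\mathrm B\GL_N$. Let $\mathcal E$ be the direct image of $\OO_V$ on $X^\circ$. It is a vector bundle, say of rank $N$. Each stabiliser acts freely on the corresponding fibre of $V\to X^\circ$, and hence faithfully on the fibre of $\mathcal E$. So the frame bundle $F$ of $\mathcal E$ is an algebraic space. It has a finite locally free cover by the affine scheme $F\times_{X^\circ}V$. Thus $F$ is affine, and $X^\circ=[F/\GL_N]$.

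Now take a morphism $S\to Z$, and put $S'=(S\times_ZV)_\perf$. The map $S'\to S$ is an integral surjection, and the projection to $V$ gives an object $a'\in X^\circ(S')$. The fibre powers of $S'$ over $S$ are perfect and affine. By full faithfulness, $a'$ carries a unique descent datum.

By (P2), the vector bundle $a'^*\mathcal E$ descends to $S$ and defines a morphism $S\to\mathrm B\GL_N$. The fibre product $Q=S\times_{\mathrm B\GL_N}X^\circ$ is an affine $S$-scheme. The object $a'$ gives an $S$-morphism $S'\to Q$ whose two pull-backs to $S'\times_SS'$ agree. By descent of functions, it comes from a section of $Q$. We obtain $a\in X^\circ(S)$. Its image in $Z(S)$ is the given morphism, since this is true after pull-back to $S'$.
\end{proof}

\section{Proofs of the main theorems}\label{sec-main}

\begin{proof}[Proof of Theorem~\ref{thm-abh}]
Let $h\colon Y\to X_\cs$ extend $\pi s$. The inertia of $X$ is finite, so the orders of its stabilisers are bounded. Let $d$ be the least common multiple of the orders of their groups of geometric points. Then $d$ is prime to $p$, and $Y_d$ is a smooth Deligne--Mumford stack. By Proposition~\ref{prop-descent}, it is enough to extend the pull-back of $s$ to $(Y_d)^{1/q}$ for some $q$.

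Fix a point $y\colon\Spec\bar k\to Y$. Let $t_1,\dots,t_r$ be local equations for the components of $D$ through $y$. The strict henselisation of $Y_d$ at a point over $y$ is the regular scheme
$$
T=\Spec\OO^{\mathrm{sh}}_{Y,y}\bigl[t_1^{1/d},\dots,t_r^{1/d}\bigr].
$$
Let $U_T\subset T$ be the complement of the preimage of $D$. Apply Lemma~\ref{lem-local} at a point over $h(y)$, and let $O$, $\Gamma$ and $X^\circ$ be as there.

Pulling back $X^\circ\to X_O$ along $s$ gives a $\Gamma$-torsor on the complement of $D$ in $\Spec\OO^{\mathrm{sh}}_{Y,y}$. The prime-to-$p$ fundamental group of this complement is $\prod_{\ell\ne p}\ZZ_\ell(1)^r$, realised by the Kummer covers \cite[XIII, 5.3]{SGA1}. Since $|\Gamma|$ divides $d$, the torsor is trivial on $U_T$. Hence $s$ lifts to
$$
s^\circ\colon U_T\to X^\circ .
$$
If the stabilisers of $X$ are connected, then $\Gamma$ is trivial and $d=1$. In that case this step is vacuous, and it is the only step which uses normal crossings.

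The coarse space $Z$ of $X^\circ$ is finite over $O$, and $T$ is normal. So the $O$-morphism $U_T\to Z$ extends to $T$. By Lemma~\ref{lem-perfect}, the composition $T_\perf\to Z$ lifts to $X^\circ$. By the same lemma, this lift is isomorphic to $s^\circ$ over the perfect affine scheme $(U_T)_\perf$. Composing with $X^\circ\to X$, we obtain a lift of $h$ over $T_\perf$, together with an isomorphism to $s$ away from $D$.

We have $T_\perf=\varprojlim_qT^{1/q}$, and $X$ and $X_\cs$ are of finite presentation. So the lift and the isomorphism are defined over $T^{1/q}$ for some $q$. For the same reason, they are defined over $W^{1/q}$ for some \'etale neighbourhood $W\to Y_d$ of our point. Finitely many such neighbourhoods cover $Y_d$. Let $q$ be the largest of the powers which occur. By Lemma~\ref{lem-unique}, the local extensions glue to an extension over $(Y_d)^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-destack}]
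By Proposition~\ref{prop-generic}, there are a stacky modification $X_1\to X$ and a gerbe $X_1\to X_2$, where $X_2$ is topologically tame and generically an algebraic space. Its coarse space $Z$ is integral and separated of dimension $n$. Let $Z_0\subset Z$ be a dense open subspace over which $X_2\to Z$ is an isomorphism.

Choose $Y\to Z$ and $D$ as in $(\mathrm R_n)$, and regard $U=Y\setminus D$ as an open subspace of $Z_0$. Since $Y\to Z$ is separated and $Y$ is irreducible, the preimage of $U$ in $Y$ is $U$. By Theorem~\ref{thm-abh}, the inclusion $U\to X_2$ extends to a $Z$-morphism
$$
\cY=Y\langle d,q,m\rangle\to X_2 .
$$
It is proper, because $\cY$ is proper and $X_2$ is separated over $Z$. It is an isomorphism over $U$. Put
$$
X'=\cY\times_{X_2}X_1 .
$$
Then $X'\to X_1\to X$ is a stacky modification, and $X'\to\cY$ is a gerbe. Gerbes are smooth morphisms \cite[Proposition~A.2]{Ber}, and they do not change the coarse space. By Proposition~\ref{prop-basic}, the stack $X'$ is smooth and has coarse space $Y$.

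For the last statement, suppose that the stabilisers of $X$ are connected and generically trivial. If $X'\to X$ is a stacky modification with $X'_\cs$ smooth, then $X'_\cs\to X_\cs$ is a resolution. Conversely, let $Y\to X_\cs$ be a resolution. Choose a dense affine open subspace $U\subset X_\cs$ over which both $Y\to X_\cs$ and $X\to X_\cs$ are isomorphisms. As $Y$ is smooth and separated, $Y\setminus U$ is the support of an effective Cartier divisor $D$. The last statement of Theorem~\ref{thm-abh} gives a morphism $Y_{q,mD}\to X$. As above, it is a stacky modification.
\end{proof}

\section{Simultaneous resolution}\label{sec-sim}

An intermediate field $K\subset L\subset K^{1/q}$ defines a subgroupoid of the generic fibre of the Frobenius groupoid. We want its closure to be flat. For this we dilate with respect to a coordinate system chosen \emph{before} resolving. Dilatation then degenerates the subgroupoid to its tangent cone, which we make flat in advance.

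\begin{proof}[Proof of Theorem~\ref{thm-sim}]
Choose $q$ with $L\subset K'=K^{1/q}$. Choose a separating transcendence basis $y_1,\dots,y_n$ of $K/k$, and put $x_i=y_i^{1/q}$ and $\xi_i=1\otimes x_i-x_i\otimes1$. Let $M=\bigoplus_jM_j$ be the graded algebra $k[\xi]/(\xi_i^q)$, so that $K'\otimes_KK'=K'\otimes_kM$. Define
$$
\fa=\ker\bigl(K'\otimes_KK'\to K'\otimes_LK'\bigr).
$$
Let $\gr\fa\subset K'\otimes_kM$ be the span of the initial forms, that is, the terms of lowest degree, of the elements of $\fa$. Choose a $K'$-basis $a_1,\dots,a_r$ of $\fa$ whose initial forms are a basis of $\gr\fa$.

\smallskip\noindent\emph{Step 1: the coarse space.}
Choose a dense affine open $Z_0\subset Z$ such that
\begin{itemize}
\item the $y_i$ are \'etale coordinates on $Z_0$;
\item the coefficients of the $a_l$ are regular on $Z_0^{1/q}$;
\item the initial forms of the $a_l$ are linearly independent at every point of $Z_0^{1/q}$.
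\end{itemize}
Each graded piece of $\gr\fa$ is a $K'$-point of a Grassmannian. The $q$-th powers of its Pl\"ucker coordinates define a morphism from $Z_0$ to a projective space. Apply $(\mathrm R_n)$ to the closure of the joint graph of these morphisms. We obtain a resolution $Y\to Z$ and a divisor $D$ with $U=Y\setminus D\subset Z_0$, such that all these morphisms extend to $Y$. Taking $q$-th roots of ratios of Pl\"ucker coordinates, we see that $\gr\fa$ extends to a graded subbundle
$$
\mathcal N\subset\OO_{Y^{1/q}}\otimes_kM .
$$

\smallskip\noindent\emph{Step 2: the groupoid.}
For $m\ge1$, define a sheaf of subalgebras of $K'\otimes_kM$ by
$$
\mathcal P_m=\bigoplus_j\OO_{Y^{1/q}}(jmD)\otimes_kM_j .
$$
All remaining assertions about it can be checked on finitely many \'etale charts. On such a chart we use the notation $A$, $t$, $B$, $P$, $J$ of Section~\ref{sec-frob}, and pull back generic objects without changing their names. The algebra of sections of $\mathcal P_m$ is
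$$
P_m=B[\eta]/(\eta_i^q),\qquad\eta_i=\xi_i/t^m .
$$
Since the $y_i$ are coordinates on $U$, we have $J[1/t]=\bigoplus_{j>0}B[1/t]\otimes_kM_j$. The $B$-module $J$ is finitely generated, so $P\subset P_m$ for large $m$. In particular $P_m$ contains the second copy of $B$.

The exchange of factors sends $\eta_i$ to $-\eta_i$, so it preserves $P_m$. Hence $P_m$ is free over both copies of $B$. The formulas in the proof of Lemma~\ref{lem-groupoid} now show that $R_m=\Spec\mathcal P_m$ is a finite locally free groupoid on $Y^{1/q}$ over $Y$.

\smallskip\noindent\emph{Step 3: the subgroupoid.}
We claim that $\fa\cap P_m$ is a subbundle of $P_m$ for large $m$. We may assume that $\mathcal N$ has a homogeneous basis $\nu_1,\dots,\nu_r$ over $B$, of degrees $j_1,\dots,j_r$. Over $B[1/t]$, each $\nu_l$ is a linear combination of those initial forms of $a_1,\dots,a_r$ which have degree $j_l$. The same combination of the $a$'s is an element
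$$
b_l=\nu_l(\xi)+(\text{terms of higher degree})\in\fa .
$$
Choose $m_0$ such that all coefficients of all $b_l$ lie in $t^{-m_0}B$. For $m>m_0$, substituting $\xi=t^m\eta$ gives
$$
t^{-mj_l}b_l\in\nu_l(\eta)+tP_m .
$$
These $r$ elements are linearly independent at every point of $\Spec B$. Over $D$ this follows from the last formula, and over $U$ it holds because their initial forms are independent. So they span a subbundle with generic fibre $\fa$. This subbundle is saturated, so it equals $\fa\cap P_m$, as claimed.

Thus the image $Q_m$ of $P_m$ in $K'\otimes_LK'$ is locally free over $B$. It is preserved by the exchange of factors, so it is locally free over the second copy of $B$ too. Then $Q_m\otimes_BQ_m$ is torsion free. The comultiplication descends to $Q_m$, because it does so generically. We obtain a finite locally free closed subgroupoid $R'_m\subset R_m$.

\smallskip\noindent\emph{Step 4: the stacks.}
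Put $\cX=[Y^{1/q}/R'_m]$ and $\cY=[Y^{1/q}/R_m]$. As in Proposition~\ref{prop-basic}, both are smooth and proper over $k$, and $\cY_\cs=Y$. Their stabilisers are connected because the $\eta_i$ are nilpotent. The morphism $\cX\to\cY$ is generically $\Spec L\to\Spec K$. It is representable since $R'_m$ is a subgroupoid. It is proper and quasi-finite, and hence finite. It is flat since $Y^{1/q}$ is faithfully flat over both stacks.
\end{proof}

\section{Stabilisers with points of order $p$}\label{sec-wild}

We first show that no smooth stack at all can play the role of $Y\langle d,q,m\rangle$ for the group $\ZZ/p$.

\begin{prop}\label{prop-wild}
Let $Y=\Spec k[t,u,v]$ and $U=Y\setminus V(t)$. Let $\cY$ be a smooth stack with finite inertia and coarse space $Y$ which agrees with $Y$ over $U$. Then the $\ZZ/p$-torsor
$$
z^p-z=uv/t^p
$$
on $U$ does not extend to $\cY$.
\end{prop}

\begin{proof}
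Put $w=tz$. The torsor is the restriction to $U$ of the finite $Y$-scheme
$$
Z\colon\quad uv=\prod_{a\in\mathbb F_p}(w-at).
$$
This is an irreducible hypersurface whose only singular point is the origin, so it is normal. It contains the planes $H_1=V(u,w)$ and $H_2=V(v,w-t)$, which meet only at the origin.

Suppose that the torsor extends to $T\to\cY$. Then $T$ is smooth, and $w$ is regular on $T$ by normality. The resulting morphism $T\to Z$ is proper and dominant, hence surjective, and its fibres have dimension zero. Choose a smooth morphism $V\to T$ from an irreducible scheme, with a closed point $x\in V$ over the origin. If $\dim V=3+e$, then $V\to Z$ is dominant and all its fibres have pure dimension $e$. As $Z$ is normal, $V\to Z$ is open \cite[14.4.4]{EGA}, so generisations lift along it.

Therefore, for $i=1,2$, the point $x$ lies in the closure of a component of the fibre over the generic point of $H_i$. This closure has dimension $2+e$, so it is a divisor. Two divisors through $x$ in the smooth variety $V$ meet in dimension at least $1+e$. But their intersection lies in the fibre over the origin, which has dimension $e$. This is a contradiction.
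\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-torsor}]
If (1) holds, then $\mathrm BG$ is topologically tame with coarse space $\Spec k$, and Theorem~\ref{thm-abh} gives (2).

If (1) fails, then $G$ contains a subgroup $H\simeq\ZZ/p$. Induce the torsor of Proposition~\ref{prop-wild} to $G$, and suppose that the result extends to a $G$-torsor $E\to\cY$. The quotient $E/H$ is finite over $\cY$ and has a section over $U$. By normality the section extends. Hence the $H$-torsor extends, contrary to the proposition.
\end{proof}

\begin{remark}
Proposition~\ref{prop-wild} does not show that destackification is impossible in the presence of points of order $p$. It shows that the resolution of the coarse space would have to be adapted to the ramification. In Theorem~\ref{thm-destack}, any log resolution will do once the generic stabiliser has been removed.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor-reduce}]
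By Proposition~\ref{prop-generic}, and pulling back the gerbe as in the proof of Theorem~\ref{thm-destack}, we may assume that $X$ is generically an algebraic space. Let $K$ be its function field. There is a finite surjection $W\to X$ from an integral scheme \cite[Theorem~2.7]{EHKV}. After a further finite cover, we may assume that $W$ is the normalisation of $X_\cs$ in a finite normal extension $N/K$. Let $N_s$ be the separable closure of $K$ in $N$, and let $G$ be its Galois group. Let $Z$ be the normalisation of $X_\cs$ in $N_s$. Choose $q$ with $N\subset N_s^{1/q}$.

Given $\cY\to[Z/G]$, put $T=\cY\times_{[Z/G]}Z$. This is a $G$-torsor over $\cY$ with function field $N_s$. Choose a dense affine open subscheme $U\subset X_\cs$ over which both $X\to X_\cs$ and $\cY\to X_\cs$ are isomorphisms. Since $\cY$ is smooth and separated, $\cY\setminus U$ supports an effective Cartier divisor $D$.

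The stack $T^{1/q}$ is normal and $W\to X_\cs$ is finite. So the inclusion $N\subset N_s^{1/q}$ gives a morphism $T^{1/q}\to W\to X$ over $X_\cs$. It extends the pull-back of the inclusion $U\to X$. As $T^{1/q}\to\cY^{1/q}$ is an \'etale cover, Lemma~\ref{lem-unique} gives an extension over $\cY^{1/q}$. Proposition~\ref{prop-descent} then gives a stacky modification $X'=\cY_{q,mD}\to X$. By Proposition~\ref{prop-basic}, it has the required properties.
\end{proof}

\appendix
\section{Generic stabilisers}\label{app-generic}

The following reduction is a standard use of flattening and rigidification. We include the proof because the stabilisers need not be reduced.

\begin{prop}\label{prop-generic}
Let $X$ be an integral separated stack with finite inertia. There are a representable stacky modification $X_1\to X$, with $X_1$ integral, and a gerbe $X_1\to X_2$, such that $X_2$ has finite inertia and separated coarse space and is generically an algebraic space. If $X$ is topologically tame, then so is $X_2$.
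\end{prop}

\begin{proof}
Write the inertia stack as $I_X=\Spec\mathcal A$, where $\mathcal A$ is a coherent $\OO_X$-algebra. On a dense open substack $U$, the sheaf $\mathcal A$ is locally free of some rank $r$. Let $X_1$ be the reduced closure of $U$ in the Grassmannian of locally free quotients of $\mathcal A$ of rank $r$. Then $X_1\to X$ is a representable stacky modification.

The kernel of the universal quotient $\mathcal A_{X_1}\to\mathcal Q$ consists of the sections which vanish over $U$. Hence $H=\Spec\mathcal Q$ is the schematic closure of $I_U$ in $I_X\times_XX_1$. Since $H\times_{X_1}H$ is flat over $X_1$, its part over $U$ is schematically dense. It follows that $H$ is a subgroup. The inertia $I_{X_1}$ is closed in $I_X\times_XX_1$ and contains $I_U$, so it contains $H$.

Thus $H$ is a finite locally free subgroup stack of $I_{X_1}$. Rigidification \cite[Theorem~A.1]{AOV} gives a gerbe $X_1\to X_2$ such that $I_{X_2}$ pulls back to $I_{X_1}/H$. So the inertia of $X_2$ is finite, and it is trivial over the image of $U$. The coarse space of $X_2$ is that of $X_1$, which is separated. Finally, the group of geometric points of each stabiliser of $X_2$ is a subquotient of the corresponding group for $X$. This gives the last statement.
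\end{proof}

\end{document}
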